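\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fw}{\mathfrak w}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
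\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\PGSO}{PGSO}
\DeclareMathOperator{\Sym}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\pr}{pr}

\title[Periods on $\mathrm{GSp}_6\times\mathrm{GSp}_4$]{Periods on $\mathrm{GSp}_6\times\mathrm{GSp}_4$ and central values of the degree 32 spin $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan and Zhang conjectured that the central value of the $\Spin_7\otimes\Spin_5$ $L$-function is non-zero exactly when a certain reductive period is non-zero on an inner form of $\GSp_6\times\GSp_4$. We prove this over any number field, with arbitrary ramification, for representations with trivial central character whose spin lifts are cuspidal and tempered.
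\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Strongly tempered pairs and central values}
The relative Langlands program \cite{SV,BZSV} predicts that the period attached to a strongly tempered spherical pair detects a central $L$-value. Up to isogeny, there are just two split reductive strongly tempered pairs without roots of type $N$ outside the Gan--Gross--Prasad families \cite[\S1.1]{WZ}. This paper concerns the larger one,
\[
\bigl(\GSp_6\times\GSp_4,\ (\GSp_4\times\GSp_2)^0\bigr).
\]

Let $F$ be a number field with ring of adeles $\A$. The pure inner forms of the pair are given by a quaternion algebra $D$ over $F$, possibly split, and non-degenerate Hermitian $D$-spaces $\sY\subset\sX$ of ranks $2$ and $3$. All signatures at real places are allowed. Write $\GSp(\sX)$ for the similitude group and $\lambda$ for the similitude character, and put
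\[
H=\{(y,z)\in\GSp(\sY)\times\GSp(\sY^\perp)\mid\lambda(y)=\lambda(z)\}\subset\GSp(\sX).
\]
For cusp forms $\varphi'$ on $\PGSp(\sX)$ and $\varphi''$ on $\PGSp(\sY)$, the period is
\begin{equation}\label{period}
\cP(\varphi',\varphi'')=\int_{\A^\times H(F)\backslash H(\A)}\varphi'(y,z)\,\varphi''(y)\,d(y,z).
\end{equation}
Wan and Zhang \cite[\S1.3]{WZ} conjecture that $\cP$ is non-zero on some member of a tempered global packet if and only if the $L$-function of $\Spin_7\otimes\Spin_5$ is non-zero at $1/2$.

\subsection{Main result}
Let $\pi$ and $\sigma$ be globally generic cuspidal representations of $\PGSp_6(\A)$ and $\PGSp_4(\A)$. Let $\Pi$ and $\tau$ be their spin lifts to $\GL_8$ and $\GL_4$ \cite{CG,CKPSS}. The $L$-function in question is $L(s,\Pi\times\tau)$. Throughout the paper we assume that
\begin{equation}\label{hyp}
\Pi\text{ and }\tau\text{ are cuspidal and tempered.}
\end{equation}

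\begin{thm}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(a)] \textup{(Theorem \ref{bessel} and \S\ref{proofa}).} If $L(\frac12,\Pi\times\tau)\ne0$, then there are $D$, $\sY\subset\sX$, and cuspidal representations $\pi'$ of $\PGSp(\sX)$ and $\sigma'$ of $\PGSp(\sY)$, nearly equivalent to $\pi$ and $\sigma$, such that $\cP$ is non-zero on $\pi'\otimes\sigma'$.
\item[(b)] \textup{(\S\ref{proofb}).} Conversely, if such data exist, then $L(\frac12,\Pi\times\tau)\neq0$.
\end{enumerate}
\end{thm}

Part (a) is the substance of the paper. Part (b) follows quickly from a theorem of Jiang and Zhang. We do not treat packets for which $\Pi$ or $\tau$ is non-cuspidal, nor the uniqueness of $(\pi',\sigma')$ and the exact formula for $|\cP|^2$ that are also conjectured in \cite{WZ}.

The proof uses the stable trace formula and consequences of Arthur's classification \cite{A,Shin,X1,X2}. The inputs that these left open are supplied by the preprints \cite{AGIKMS,HD}.

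\subsection{Organisation of paper}
Section \ref{earlier} reviews earlier work and outlines the method. Section \ref{prelim} introduces a tower of residual representations, which exists when the central value is non-zero. In Section \ref{roots} we obtain from it a kernel function on a product of two orthogonal groups in eight variables. Section \ref{unram} contains the unramified computation for this kernel, and Section \ref{unfold} unfolds its Whittaker coefficient to a Bessel period. In Section \ref{relation} we pass from that period to \eqref{period}.

\section{Earlier work}\label{earlier}

Wan and Zhang \cite{WZ} computed the unramified relative character of the pair and studied its local multiplicities. For the smaller pair $(\GL_4\times\GL_2,\GL_2\times\GL_2)$, Pollack, Wan and Zydor \cite{PWZ} showed that a non-zero period on the split form gives a non-zero central value. Cauchi and Gutierrez Terradillos \cite{CGT} have further results on that pair. For Bessel periods on orthogonal groups, Jiang and Zhang \cite{JZ} proved the same implication, and they proved the converse under a conjecture on Fourier coefficients of residual representations. Mao and Wan \cite{MaW} recently proposed a relative trace formula for the orthogonal Gan--Gross--Prasad model.

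Our proof of (a) has two parts. The first produces a non-zero Bessel period for $\SO_8\times\SO_5$ without the conjecture of \cite{JZ}. It uses a kernel of the kind introduced by Ikeda \cite{I} and Ginzburg \cite{G}. To show that the resulting lift is non-zero, we raise a nilpotent orbit eight times in the manner of Jiang, Liu and Savin \cite{JLS}. Each step is forced by an exponent of a constant term, as in the theory of singular automorphic forms \cite{Li}.

The second part uses triality, following Chenevier and Gan \cite{CG}. A representation of $\SO_8$ determines the half-spin Satake parameters only up to a sign at each place, and we must show that these signs come from one global character. After that, a quaternionic theta lift gives $\pi'$.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
Write $[G]=G(F)\backslash G(\A)$, let $R$ denote right translation, and fix a non-trivial character $\psi$ of $F\backslash\A$. Automorphic forms are smooth and need not be $K_\infty$-finite. We write $c(\cdot)$ for Satake parameters and $q=q_v$ for the size of the residue field. Let $S_n$ be the irreducible $n$-dimensional $\mathfrak{sl}_2$-module, with its invariant form.

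For a quadratic space $V$, identify $\g=\so(V)$ with its dual by $\frac12\operatorname{tr}(XX')$. Thus it makes sense to say that $X\in\g$ \emph{agrees} with a linear form on a subalgebra. If $U$ is a unipotent subgroup and $\ell\in\fu^*$ vanishes on $[\fu,\fu]$, put $\psi_\ell(\exp u)=\psi(\ell(u))$ and
\[
\varphi^{U,\ell}(g)=\int_{[U]}\varphi(ug)\psi_\ell(u)^{-1}\,du.
\]
Given a block decomposition of $V$, the notation $\Hom(B,B')\subset\g$ means the skew operators consisting of a map $B\to B'$ and its negative adjoint. The \emph{compression} of $X$ to a non-degenerate subspace is its restriction followed by orthogonal projection.

A cuspidal representation of $\SO(V)$ has a weak transfer to an isobaric representation of a general linear group \cite{A,Shin}. We call it simply the \emph{transfer}.

\subsection{A cuspidality criterion}
Let either $\dim V=5$ and $\Xi=\tau$, or let $V$ have dimension $8$ and trivial discriminant and $\Xi=\Pi$. An unramified representation of $\SO(V)(F_v)$ is \emph{close to} $\Xi_v$ if the eigenvalues of its Satake parameter are those of $c(\Xi_v)$, each multiplied by an element of $q^{\Z/2}$.

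\begin{lem}\label{cusp}
Let $\cA$ be a right-invariant space of smooth functions of uniform moderate growth on $[\SO(V)]$. Suppose that, for almost all $v$, every unramified irreducible $\SO(V)(F_v)$-subquotient of $\cA$ is close to $\Xi_v$. Then $\cA$ consists of rapidly decreasing cuspidal functions. It lies in the closed span of the cuspidal representations with transfer $\Xi$.
\end{lem}

\begin{proof}
Let $\varphi\in\cA$. For almost all $v$, the module that $\varphi$ generates under the spherical Hecke algebra has Zariski closed and countable support. So it is finite-dimensional.

Suppose that $\varphi$ has a non-zero cuspidal component along a parabolic subgroup with Levi factor $M$, where $M=\SO(V)$ is allowed. The Hecke algebra of $M(F_v)$ is finite over that of $\SO(V)(F_v)$, so this component is finite under the centre of $M(F_v)$. Using two places of different residue characteristic, we see that it is an exponential polynomial on $M(\A)/M(\A)^1$. Hence it involves a cuspidal representation of $M(\A)$ whose Satake parameters are close to $\Xi_v$ for almost all $v$. These are also the parameters of an isobaric sum $\boxplus_i\rho_i|\det|^{s_i}$, with $\rho_i$ unitary cuspidal and $s_i$ real.

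The exponents of $\rho_{i,v}$ are symmetric about $0$ and lie in $(-\frac12,\frac12)$. So for each $i$, either $s_i\in\frac12\Z$ and these exponents all vanish, or $s_i\in\frac14+\frac12\Z$ and they are all $\pm\frac14$. Write $a_v$ for the trace of the Satake parameter. Dividing each eigenvalue by its absolute value gives
\[
a_v(\Xi)=\sum_{s_i\in\frac12\Z}a_v(\rho_i)+\frac{2}{q^{1/4}+q^{-1/4}}\sum_{s_i\notin\frac12\Z}a_v(\rho_i).
\]
Multiply by $\overline{a_v(\Xi)}q^{-s}$, sum over $v$, and let $s\to1^+$. By Rankin--Selberg theory \cite{JS}, the left side is unbounded, while the right side is bounded unless some $\rho_i$ equals $\Xi$. By dimension the isobaric sum then has one term. So $M=\SO(V)$, and $s_1=0$ by self-duality. The lemma now follows from \cite[I.3.4 and I.2.12]{MW}.
\end{proof}

\begin{remark}\label{copy}
Let $\cB$ be a Whittaker or Bessel functional that is non-zero on a cuspidal representation $\Sigma$. Let $\mathcal N\subset L^2_{\rm cusp}$ be the closed span of all invariant spaces of smooth vectors killed by $\cB$. For a test function $\phi$, the functional $\cB\circ R(\phi)$ is $L^2$-continuous, so $\Sigma\not\subset\mathcal N$. Projecting $\Sigma$ to $\mathcal N^\perp$ gives an isomorphic copy with the following property: $\cB$ is non-zero on every invariant space of smooth cuspidal vectors that is not orthogonal to this copy. We call such a copy \emph{$\cB$-adapted}; compare \cite[\S17.4]{SV}.
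\end{remark}

\subsection{Representations and Eisenstein series}
Let $\rho_0,\rho_+,\rho_-$ be the standard and half-spin representations of $\Spin_8(\C)$. The theta lift of $\pi$ to $\PGSO_8$ is non-zero and globally generic \cite{GRS1}. Applying triality as in \cite[\S3]{CG}, we get a globally generic representation $\wt\Sigma_0$ of $\PGSO_8(\A)$ whose Satake parameters $c$ satisfy
\begin{equation}\label{satake}
\rho_0(c)=c(\Pi),\qquad \rho_+(c)\oplus\rho_-(c)=1\oplus\std(c(\pi))\oplus c(\Pi).
\end{equation}
It is cuspidal by Lemma \ref{cusp}.

Let $V_0$ be the split space of dimension $8$. Let $B_0$ be a Borel subgroup of $G_0=\SO(V_0)$, with unipotent radical $N_0$. By restriction, $G_0$ has a cuspidal representation $\Sigma_0$ with transfer $\Pi$ that is $(N_0,\psi_{f_0})$-generic, where $f_0$ is a sum of negative simple root vectors. It is tempered by \eqref{hyp} and \cite{A}. We take $\Sigma_0$ to be adapted to the Whittaker functional.

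\emph{From here to the end of Section \ref{unfold}, assume $L(\frac12,\Pi\times\tau)\ne0$.} Let $V_j$ be the sum of $V_0$ and $4j$ hyperbolic planes, and let $G_j=\SO(V_j)$. At an unramified place, let $\chi_1^{\pm1},\chi_2^{\pm1}$ be the inducing characters of $\tau_v$, and let $\chi_3,\dots,\chi_6$ be those of $\Sigma_{0,v}$. The next lemma is standard; compare \cite{JLZ}.

\begin{lem}\label{residue}
There are irreducible automorphic representations $\cE_j$ of $G_j(\A)$, with $\cE_0=\Sigma_0$, having the following properties.
\begin{enumerate}
\item[(a)] Let $P\subset G_{j+1}$ have Levi factor $\GL_4\times G_j$. The constant terms of $\cE_{j+1}$ along $P$ restrict on the Levi factor to a dense subspace of $\delta_P^{1/2}\tau|\det|^{-j-1/2}\otimes\cE_j$.
\item[(b)] Let $Q\subset G_j$ have Levi factor $\GL_{2j}^2\times\GL_1^4$. For almost all $v$, $\cE_{j,v}$ is a subquotient of the representation induced from the character $\chi=\prod_{r=1}^6\chi_r\circ\det_r$ of $Q(F_v)$.
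\end{enumerate}
\end{lem}

\begin{proof}
Form the Eisenstein series induced from $\tau|\det|^{s_1}\otimes\dots\otimes\tau|\det|^{s_j}\otimes\Sigma_0$. Multiply it by $(s_j-\frac12)\prod_i(s_i-s_{i+1}-1)$ and evaluate at $(j-\frac12,\dots,\frac32,\frac12)$. The local intertwining operators converge there, by temperedness.

Consider the rank one ratios of partial $L$-functions in the constant term. Those of the non-simple roots are finite and non-zero at this point. Those of the simple roots have simple poles. For the last simple root, this uses the pole of $L^S(2s,\tau,\wedge^2)$ and the non-vanishing of $L^S(\frac12,\Pi\times\tau)$. So only the longest Weyl element contributes, and the residue is the global Langlands quotient. Call it $\cE_j$.

Factoring the longest operator through that of the next smaller group gives (a). Comparing Satake parameters gives (b).
\end{proof}

\subsection{Twisted Jacquet modules}
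Let $k=F_v$, with $v$ as in Lemma \ref{residue}(b). Call $a\in\bar k^6$ \emph{generic} if the twelve numbers $\pm a_r$ are distinct. An element $X\in\so(V_j)(\bar k)$ has \emph{type $a$} if it is semisimple, with eigenvalues $\pm a_1,\pm a_2$ of multiplicity $2j$ and simple eigenvalues $\pm a_3,\dots,\pm a_6$. For such $X$,
\begin{equation}\label{rank}
\operatorname{rank}p(X)=8,\qquad\text{where }p(z)=(z^2-a_1^2)(z^2-a_2^2).
\end{equation}

\begin{lem}\label{mackey}
Let $U\subset G_j$ be a unipotent $k$-subgroup with a character $\psi_\ell$. Let $T$ be a split torus, possibly trivial, that normalises $U$ and fixes $\ell$. Suppose that an unramified character $\eta$ of $T(k)$ is a subquotient of the twisted Jacquet module $(\cE_{j,v})_{U,\psi_\ell}$. Then there is a linear subspace $\Lambda\subset\bar k^6\oplus\mathfrak t^*_{\bar k}$, projecting onto $\bar k^6$, with the following properties.
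\begin{enumerate}
\item[(a)] If $(a,\nu)\in\Lambda$ and $a$ is generic, then some $X$ of type $a$ agrees with $\ell$ on $\fu$ and with $\nu$ on $\mathfrak t$.
\item[(b)] If $\gamma\in X_*(T)$ and $n\in\Z^6$ satisfy $\nu(\gamma)=\sum n_ra_r$ on $\Lambda$, then $\eta(\gamma(\varpi))\in q^{\Z/2}\prod_r\chi_r(\varpi)^{n_r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal R$ be the localisation of $\C[T(k)/T(\mathcal O_k)]$ at $\eta$, and let $tu\in TU(k)$ act on it by $\psi_\ell(u)^{-1}t^{-1}$. Tensoring with $\mathcal R$ and taking $TU(k)$-coinvariants is an exact functor. It is non-zero on $\cE_{j,v}$, hence on the induced representation of Lemma \ref{residue}(b).

By \cite[Theorems 6.9 and 6.15]{BZ}, some $TU(k)$-orbit on $Q\backslash G_j$ contributes. So, after conjugating $Q$, the module $\chi\delta\otimes\mathcal R$ has non-zero coinvariants under $J(k)$, where $J=TU\cap Q$ and $\delta$ is a modulus character with values in $q^{\Z/2}$. As $\mathcal R$ is local, this means
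\[
\eta(t)\psi_\ell(u)=(\chi\delta)(tu)\qquad(tu\in J(k)).
\]
In particular $\ell$ vanishes on the Lie algebra of $J\cap U$. The homomorphism $J\to\mathbb G_a$, $tu\mapsto\ell(\log u)$, then factors through a subgroup of $T$, so it is trivial.

Let $T'$ be the identity component of the image of $J$ in $T$. The characters $\det_r$ of $Q$ descend to characters $\beta_r$ of $T'$. On $T'(k)$ we have $\eta=\prod\chi_r\circ\beta_r$ up to $q^{\Z/2}$. Put
\[
\Lambda=\{(a,\nu)\mid\nu|_{\mathfrak t'}=\textstyle\sum a_r\beta_r\}.
\]
In (b), the hypothesis forces $\gamma\in X_*(T')$ and $\beta_r(\gamma)=n_r$, which gives the claim. In (a), the form $\nu+\ell$ on $\mathfrak t+\fu$ and the form $\sum a_r\,d{\det}_r$ on $\mathfrak q$ agree on the intersection. So they extend to some $X\in\g$. This $X$ preserves the flag of $Q$ and acts by the scalars $\pm a_r$ on its graded pieces. Hence it has type $a$.
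\end{proof}

\section{Root exchanges and the kernel function}\label{roots}

\subsection{Root exchange with a cuspidal integration}
Let $\fa=\fu_1+\fu_2$ be the Lie algebra of a unipotent $F$-subgroup, and suppose that $\fc=\fu_1\cap\fu_2$ contains $[\fa,\fa]$. Let $\ell\in\fa^*$ be such that $\ell([\cdot,\cdot])$ vanishes on each $\fu_i$ and pairs $\fu_1/\fc$ perfectly with $\fu_2/\fc$. Let $H'$ be a connected group without non-trivial algebraic characters that normalises each $U_i$ and fixes $\ell$. For a rapidly decreasing function $\xi$ on $[H']$ and an automorphic form $\varphi$, put
\[
I_i(\varphi)=\int_{[H']}\varphi^{U_i,\ell}(h)\xi(h)\,dh.
\]

\begin{lem}\label{exchange}
With $C=\exp\fc$, we have the absolutely convergent formula
\[
I_2(\varphi)=\int_{C(\A)\backslash U_2(\A)}I_1(R(u)\varphi)\psi_\ell(u)^{-1}\,du.
\]
In particular, $I_1$ vanishes on an automorphic representation if and only if $I_2$ does.
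\end{lem}

\begin{proof}
By \cite[Lemma 7.1]{GRS2} and conjugation by $h$, we have $\varphi^{U_2,\ell}(h)=\int\varphi^{U_1,\ell}(hu)\psi_\ell(u)^{-1}du$. By the Dixmier--Malliavin theorem we may assume $\varphi=R(\phi)\varphi_1$ with $\phi\in C_c^\infty(U_1(\A))$. Then $\varphi^{U_1,\ell}(hu)=\hat\phi(u)\varphi_1^{U_1,\ell}(hu)$, where $\hat\phi$ is a Schwartz function on $C(\A)\backslash U_2(\A)$. Since $\varphi_1$ has moderate growth, Fubini's theorem applies. The last claim follows by symmetry.
\end{proof}

\subsection{Raising the nilpotent orbit}
Fix $0\ne\varphi_0\in\Sigma_0$. Let $(\mathrm N_j)$ be the following statement. There is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\so(V_j)$ for which
\begin{equation}\label{decomp}
V_j=(S_5\otimes W')\oplus(S_3\otimes W)\oplus V_0,\qquad\dim W'=\dim W=j,
\end{equation}
and for which the functional
\begin{equation}\label{functional}
\varphi\longmapsto\int_{[G_0]}\varphi^{U,f}(g)\overline{\varphi_0(g)}\,dg
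\end{equation}
is non-zero on $\cE_j$. Here $\fu$ is the sum of the $h$-weight spaces of weight at least $2$.

\begin{prop}\label{raise}
The statement $(\mathrm N_8)$ holds, with $W$ of trivial discriminant.
\end{prop}

\begin{proof}
The statement $(\mathrm N_0)$ is trivial. Assume $(\mathrm N_j)$ for some $j\le8$, and put $d=\dim V_j$. Write $V_{j+1}=V_j\oplus(S_4\otimes S_2)$, and extend the triple by letting it act on $S_4$. The group $\SL_2$ acting on $S_2$ commutes with the triple and with $G_0$. Let $(e_+,Z,e_-)$ be its standard triple and $t\mapsto Z(t)$ its diagonal cocharacter.

Let $\g(i,k)\subset\so(V_{j+1})$ be the subspace of $h$-weight $i$ and $Z$-weight $k$. It is zero unless $|k|\le2$ and $i\equiv k\bmod2$. Following the deformation of \cite{GGS}, put
\[
\fu_s=\bigoplus_{i+sk>1}\g(i,k)\qquad(s>0).
\]
Let $I_s$ be the functional \eqref{functional} on $\cE_{j+1}$ formed with $U_s$. Fix a small $\epsilon>0$. For $b\in F$, let $I_{\epsilon,b}$ be the analogous functional formed with $\fu_\epsilon+Fe_+$ and $f+be_-$. Consider the condition
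\begin{equation}\label{star}
I_{\epsilon,b}=0\quad\text{for all }b\in F^\times.
\end{equation}

\emph{Step 1: if \eqref{star} fails, then $(\mathrm N_{j+1})$ holds.}
Let $I_{\epsilon,b}\neq0$ with $b\ne0$. The triple $(e+b^{-1}e_+,h+Z,f+be_-)$ gives a decomposition \eqref{decomp} of $V_{j+1}$, because $S_4\otimes S_2=S_5\oplus S_3$. Its nilpotent algebra is $\fu_{1-\epsilon}$.

The space $\bigoplus_i\g(i,2)$ is $\wedge^2S_4=S_5\oplus S_1$, with $S_1=Fe_+$. So Lemma \ref{exchange} applies to $\fu_\epsilon+Fe_+$ and $\fu_{1-\epsilon}$. It exchanges $\g(2,-2)$ with $\g(0,2)/Fe_+$ and gives $(\mathrm N_{j+1})$.

\emph{Step 2: if \eqref{star} holds, then $I_\epsilon$ is an eigenvector of $Z(\A^\times)$.}
Let $\fu^\circ=\bigoplus_{i\ge1}\g(i,k)$. Its weight one part is a symplectic space $M\otimes S_2$, where $M$ is a quadratic space. Weight one occurs in $S_4\otimes S_5$, $S_4\otimes S_3$ and $S_4$ with multiplicities $4$, $3$ and $1$. Hence $M$ is an orthogonal sum of four scaled copies of $W'$, three of $W$ and one of $V_0$, and
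\[
m=\dim M=7j+8.
\]
Let $\omega$ be the Weil representation of $U^\circ(\A)\rtimes(\wt{\SL}_2(\A)\times G_0(\A))$ on $\mathcal S(M(\A))$, with theta series $\theta_\phi$. Consider the Fourier--Jacobi coefficient
\[
\Phi(x)=\int_{[G_0]}\int_{[U^\circ]}\varphi(uxg)\overline{\theta_\phi(uxg)\varphi_0(g)}\,du\,dg,\qquad x\in\wt{\SL}_2(\A).
\]
Unfold the theta series in the usual way (see \cite{GRS2} or \cite[Lemma 4.2]{Loh}). This gives
\begin{equation}\label{FJ}
\Phi(x)=\int_{U_\epsilon(\A)\backslash U^\circ(\A)}I_\epsilon(R(ux)\varphi)\,\overline{(\omega(ux)\phi)(0)}\,du.
\end{equation}

By \eqref{FJ} and \eqref{star}, all non-constant Fourier coefficients of $\Phi$ along $\exp(\A e_+)$ vanish. So $\Phi$ is left invariant under $\exp(\A e_+)$ and under $\SL_2(F)$. These generate a dense subgroup, so $\Phi$ is constant.

Suppose that $m$ is even, and let $\chi_M$ be the discriminant character of $M$. Then $(\omega(Z(t))\phi)(0)=\chi_M(t)|t|^{m/2}\phi(0)$, and conjugation by $Z(t)$ scales $du$ by $|t|^{-m}$. Since $\Phi(Z(t))=\Phi(1)$ for all $\phi$, we get
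\begin{equation}\label{eigen}
I_\epsilon\circ R(Z(t))=\chi_M(t)|t|^{m/2}I_\epsilon.
\end{equation}
If $m$ is odd, $\Phi$ is genuine and hence zero. Then $I_\epsilon=0$, and \eqref{eigen} holds with any character $\chi_M$.

\emph{Step 3: if \eqref{star} holds, then $j=8$ and $\chi_M=1$.}
Let $s$ increase from $\epsilon$. The algebra $\fu_s$ changes at finitely many values of $s$. At such a value, write $\bigoplus_{i+sk=1}\g(i,k)=\fw_+\oplus\fw_-$ according to the sign of $k$. Then $\fw_-$ leaves $\fu_s$ and $\fw_+$ enters it. Let $s_-<s<s_+$ be nearby values. The radical $\mathfrak r$ of $f([\cdot,\cdot])$ on $\fw_+\oplus\fw_-$ centralises $f$. It therefore has weights $i\le0$ and lies in $\fw_+$.

Let $I'$ be the functional formed with $\fu_{s_-}+\mathfrak r$. Then $I'(\varphi)$ is the limit of the averages of $I_{s_-}(R(\exp r)\varphi)$ over any F{\o}lner sequence in $\mathfrak r(\A)$. Indeed, this holds before the integration over $[G_0]$ by periodicity in $r$, and dominated convergence applies. Conjugation by $Z(t)$ takes F{\o}lner sequences to F{\o}lner sequences. So $I'$ has the same eigencharacter as $I_{s_-}$.

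Now apply Lemma \ref{exchange} to $\fu_{s_-}+\mathfrak r$ and $\fu_{s_+}$. The eigencharacter is multiplied by the modulus of $Z(t)$ on $\fw_+/\mathfrak r\cong\fw_-^*$.

The spaces that eventually leave are the $\g(i,k)$ with $k<0$ and $i\ge2$. For $k=-1$ they lie in $S_4\otimes V_j$ and have total dimension $2d-m$. For $k=-2$ they lie in $S_5\oplus S_1$ and have total dimension $2$. So for large $s$,
\[
I_s\circ R(Z(t))=\chi_M(t)|t|^{2d+4-m/2}I_s.
\]

On the other hand, for large $s$ the functional $I_s$ is the constant term along $P$, followed by a Whittaker functional on $\GL_4$ and by \eqref{functional} on $G_j$. It is non-zero by Lemma \ref{residue}(a) and $(\mathrm N_j)$. Since $\delta_P=|\det|^{d+3}$ and $\tau$ has trivial central character, its eigencharacter is $|t|^{2d+4-4j}$. Hence $\chi_M=1$ and $7j+8=8j$.

\emph{Step 4: conclusion.}
By Steps 1 and 3, $(\mathrm N_j)$ implies $(\mathrm N_{j+1})$ for $j<8$. So $(\mathrm N_8)$ holds.

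Suppose that $(\mathrm N_9)$ held. Lemma \ref{mackey} with $T=1$ would give $X$ of some type $a$ such that $X-f$ has $h$-weights $\ge0$. Then $X^4$ induces an isomorphism from the weight $4$ space of $V_9$ to the weight $-4$ quotient, and lower powers induce zero. So $p(X)$ has rank at least $9$, contrary to \eqref{rank}.

Thus \eqref{star} holds for $j=8$, and $\chi_M=1$. By the description of $M$ in Step 2, it has the same discriminant as $W$.
\end{proof}

\subsection{The kernel function}\label{kernel}
Fix the data of Proposition \ref{raise}. Let $W'(i)$ be the weight $i$ subspace of $S_5\otimes W'$. Write $S_3\otimes W=W^+\oplus W^0\oplus W^-$, with
\[
fw^+=w^0,\quad fw^0=w^-,\quad\pair{w^0,w_1^0}=-\pair{w^+,w_1^-}=\pair{w,w_1}\qquad(w,w_1\in W).
\]
Put $\wt W=(S_3\otimes W)\oplus V_0$. Let $U_5\subset G_8$ be the unipotent radical of the stabiliser of the flag $W'(4)\subset W'(4)\oplus W'(2)$. Let $U_3\subset\SO(\wt W)$ be that of the stabiliser of $W^+$. For $\varphi\in\cE_8$, define
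\[
\Theta_\varphi(y,g)=\varphi^{U_5U_3,f}(yg),\qquad y\in\SO(W)(\A),\ g\in G_0(\A).
\]
The group $U$ of \eqref{functional} and the group $U_5U_3$ both lie in the unipotent radical attached to the flag with successive pieces $W'(4),W'(2),W^+$. The first omits only $\Hom(W^+,W'(2))$, and the second omits only $\Hom(W'(0),W^+)$. Lemma \ref{exchange} therefore gives
\begin{equation}\label{nonzero}
\int_{[G_0]}\Theta_\varphi(1,g)\overline{\varphi_0(g)}\,dg\ne0\quad\text{for some }\varphi\in\cE_8.
\end{equation}

\section{Unramified computation}\label{unram}

Lemma \ref{mackey} reduces the unramified computation to linear algebra over $\bar k$. We do the linear algebra first.

\subsection{Characteristic polynomials}

\begin{lem}\label{compress}
Let $X\in\so(V_8)$ have type $a$ and agree with $f$ on $\fu_5$. Its compression $\wt X$ to $\wt W$ satisfies
\begin{equation}\label{small}
p(\wt X)=0,\qquad\det(z-\wt X)=p(z)^8.
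\end{equation}
\end{lem}

\begin{proof}
Put $B=W'(4)$ and $K=\sum_{i\le4}X^iB$. The pairing of $X^iB$ with $X^{i'}B$ is zero for $i+i'<4$ and perfect for $i+i'=4$. So $K$ is non-degenerate of dimension $40$, and $p(X)$ is injective on $B$. By \eqref{rank}, $p(X)V_8=p(X)B\subset K$. It follows that $K$ is $X$-stable and that $p(X)$ kills $K^\perp$.

The $\bar k[z]/(p)$-module $K/p(X)V_8$ has dimension $32$ and eight generators, so it is free. Since $X$ has characteristic polynomial $p^{16}$ on $V_8/p(X)V_8$, it has characteristic polynomial $p^8$ on $K^\perp$.

Finally, $B+XB=W'(4)\oplus W'(2)$, and adding $X^2B$ adds $W'(0)$. So $K^\perp$ lies in $(B+XB)\oplus\wt W$, and the projection $K^\perp\to\wt W$ is an isomorphism that carries $X$ to $\wt X$.
\end{proof}

We need a consequence of Jacobi's formula for the minors of an inverse matrix. Let $X$ be skew, and let $B$ be an isotropic subspace with $XB\subset B^\perp$. Suppose that $X$ maps $B$ isomorphically onto a non-degenerate subspace $\bar B$ of $B^\perp/B$. Let $X_B$ be the operator induced on the orthogonal complement of $\bar B$. Then
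\begin{equation}\label{jacobi}
\det\bigl(\pair{(z-X)^{-1}\cdot,\cdot}|_B\bigr)=\mathrm{const}\cdot\frac{\det(z-X_B)}{\det(z-X)}
\end{equation}
with a non-zero constant. Indeed, the complementary minor is the determinant of $z-X$ as a map from $B^\perp$ to the quotient by $B$. This map is block triangular, with diagonal blocks $z-X_B$ and two constant isomorphisms.

For $X\in\so(\wt W)$, let $X_0$ be its compression to $V_0$. Let $\mu\in\so(W)$ be the sum of its diagonal blocks on $W^+,W^0,W^-$. As linear forms, $X_0$ and $\mu$ are the restrictions of $X$ to $\so(V_0)$ and $\so(W)$. Let $e_1$ span the $B_0$-stable line of $V_0$, and put
\[
e_2=f_0e_1,\qquad E=Fe_1\oplus Fe_2,\qquad\kappa=\pair{f_0^6e_1,e_1}\in F^\times.
\]

\begin{lem}\label{linear}
Let $X\in\so(\wt W)$ satisfy \eqref{small} and agree with $f$ on $\fu_3$.
\begin{enumerate}
\item[(a)] We have $\det(z+\mu)=\det(z-X_0)$.
\item[(b)] Suppose also that $X_0\in f_0+\mathfrak b_0$, $Xe_1=X_0e_1+w^+$ and $Xe_2\in X_0e_2+W^+$. Then $\pair{w,w}=0$ and $\pair{\mu w,\mu w}=\kappa$. The operator induced by $\mu$ on $\{w,\mu w\}^\perp/\bar kw$ has characteristic polynomial $zp(z)$.
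\end{enumerate}
\end{lem}

\begin{proof}
Agreement with $f$ on $\fu_3$ means that $Xx^+\in x^0+W^+$ for $x\in W$. Let $\pr:\wt W\to W$ take the $W^-$-component. For $i=0,1,2,3$, the vector $\pr X^ix^+$ equals $0,0,x,\mu x$ respectively. Since $p(X)=0$ and $p$ is even,
\[
\pr\,(z-X)^{-1}x^+=p(z)^{-1}(z+\mu)x.
\]
Now \eqref{jacobi} with $B=W^+$ and \eqref{small} give (a).

For $u\in V_0$, there is a unique $\tilde u\in u+W^+$ with $X\tilde u\in V_0\oplus W^+$. Define $J:V_0\to W$ by $X\tilde u=\wt{X_0u}+(Ju)^+$. Then $\pr X^i\tilde u=0$ for $i\le2$, and $\pr X^4\tilde u=JX_0u+\mu Ju$. Also $X^2\tilde u\equiv X_0^2u+(Ju)^0$ modulo $W^+$. So the equations $\pr p(X)\tilde u=0$ and $\pair{p(X)\tilde u,\tilde u'}=0$ become
\[
\mu J=-JX_0,\qquad\pair{Ju,Ju'}=-\pair{p(X_0)u,u'}.
\]

Under the hypotheses of (b), we have $\tilde u=u$ for $u\in E$, so $Je_1=w$. Moreover $\pair{X_0^ie_1,e_1}$ is $0$ for $i<6$ and $\kappa$ for $i=6$. As $\pair{(z-X_0)^{-1}e_1,e_1}$ is an odd function of $z$, it equals $\kappa z/\det(z-X_0)$. Using (a), we obtain
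\[
\pair{(z+\mu)^{-1}w,w}=-\pair{p(X_0)(z-X_0)^{-1}e_1,e_1}=-\frac{\kappa\,z\,p(z)}{\det(z+\mu)}.
\]
The coefficients of $z^{-1}$ and $z^{-3}$ give $\pair{w,w}=0$ and $\pair{\mu w,\mu w}=\kappa$. The last assertion follows from \eqref{jacobi}, applied to $-\mu$ and $B=\bar kw$.
\end{proof}

\subsection{Satake parameters of the lifts}

\begin{prop}\label{lift}
Let $\Sigma$ be a cuspidal representation, with transfer $\Pi$, of one of the groups $\SO(W)$ and $G_0$. Let $\cA$ be the space of functions on the other group spanned by the integrals of the kernels $\Theta_\varphi$ against $\Sigma$. Then $\cA$ satisfies the hypotheses of Lemma \ref{cusp} with $\Xi=\Pi$.
\end{prop}

\begin{proof}
The growth condition follows from that of $\varphi$. Take $v$ outside a finite set, and let $\Sigma'_v$ be an unramified irreducible subquotient of $\cA$. Since $\Sigma_v$ is admissible, $\cA$ is a sum of modules $\cA'$ such that $\Sigma_v^\vee\otimes\cA'$ is a quotient of $(\cE_{8,v})_{U_5U_3,\psi_f}$. So $\Sigma_v^\vee\otimes\Sigma_v'$ is a subquotient of this Jacquet module.

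Apply Lemma \ref{mackey} with $T$ a maximal split torus of $\SO(W)\times G_0$. For $U$ take the product of $U_5U_3$ and a maximal unipotent subgroup of $\SO(W)\times G_0$, with $\ell$ zero on the second factor. For $\eta$ take an exponent of $\Sigma_v^\vee\otimes\Sigma'_v$.

Let $X$ be as in Lemma \ref{mackey}(a). Then $\mu$ and $X_0$ are triangular, and their eigenvalues are the coordinates of $\nu$ and their negatives. By Lemmas \ref{compress} and \ref{linear}(a), the two sets of four coordinates agree up to a signed permutation. Since $\Lambda$ is irreducible, one signed permutation works on all of $\Lambda$. By Lemma \ref{mackey}(b), $\Sigma'_v$ is close to $\Pi_v$.
\end{proof}

\section{The Bessel period and the unfolding process}\label{unfold}

Suppose that $W$ is the orthogonal sum of a hyperbolic plane $Fw\oplus Fw^*$ with $w,w^*$ isotropic, a line $Fw_2$, and a space $W_5$. Let $N_w\subset\SO(W)$ be the unipotent radical of the stabiliser of $Fw$. We index the characters $\psi_x$ of $[N_w]$ by $x\in w^\perp/Fw$, so that $\mu\in\so(W)$ restricts to the linear form of $\psi_x$ exactly when $\mu w\equiv x$. For cusp forms $\xi$ on $\SO(W)$ and $\varphi''$ on $\SO(W_5)$, the Bessel period is
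\[
\cB(\xi,\varphi'')=\int_{[\SO(W_5)]}\int_{[N_w]}\xi(ny)\psi_{w_2}(n)\varphi''(y)\,dn\,dy.
\]

\begin{thm}\label{bessel}
The space $W$ of Proposition \ref{raise} has such a decomposition. There are cuspidal representations $\Sigma$ of $\SO(W)$ and $\sigma'$ of $\SO(W_5)$, with transfers $\Pi$ and $\tau$, such that $\cB$ is non-zero on $\Sigma\otimes\sigma'$.
\end{thm}

\begin{proof}
\emph{Step 1: lifting twice.}
By \eqref{nonzero}, the lift of $\overline{\Sigma_0}$ to $\SO(W)$ is non-zero. By Proposition \ref{lift} and Lemma \ref{cusp}, it pairs non-trivially with a cuspidal representation $\Sigma$ with transfer $\Pi$. For the same reason, the lift of $\Sigma$ back to $G_0$ is cuspidal. It is not orthogonal to $\Sigma_0$, and $\Sigma_0$ is adapted to the Whittaker functional. Hence there are $\varphi\in\cE_8$ and $\xi\in\Sigma$ with
\[
\int_{[\SO(W)]}\int_{[N_0]}\Theta_\varphi(y,n)\psi_{f_0}(n)^{-1}\xi(y)\,dn\,dy\ne0.
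\]

\emph{Step 2: a root exchange.}
Write $N_0=N_EN'$. Here $N_E$ is the unipotent radical of the stabiliser of $E$ in $G_0$, and $N'$ lies in its Levi factor. Put $A=W^+\oplus E$, and let $U_A\subset\SO(\wt W)$ be the unipotent radical of the stabiliser of $A$.

Both $U_3N_E$ and $U_A$ lie in the unipotent radical attached to the flag $W^+\subset A$. The first omits only $\Hom(W^0,E)$, and the second omits only $\Hom(E,W^+)$. Apply Lemma \ref{exchange} to $U_5U_3N_E$ and $U_5U_A$, with $H'=\SO(W)\times N'$. After changing $\varphi$, we get
\begin{equation}\label{whit}
\int_{[\SO(W)]}\cW(y)\xi(y)\,dy\ne0,\qquad\cW=\varphi^{U_5U_AN',\,f+f_0}.
\end{equation}

\emph{Step 3: two Fourier expansions.}
The abelian group $Y=\exp\Hom(W^+,Fe_1)$ commutes with $N'$. It normalises $U_A$ and fixes its character, because $f_0e_1\in A$. Expanding along $[Y]$ gives
\[
\cW=\sum_{w\in W}\cW_w.
\]
We index the characters so that $X$ restricts to the $w$-th one exactly when the $W^+$-component of $Xe_1$ is $w^+$. The group $\SO(W)(F)$ permutes the terms, and $\sum_w|\cW_w(y)|$ has moderate growth.

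Suppose $\cW_w\neq0$. Lemmas \ref{mackey} and \ref{compress} give $X\in\so(\wt W)$ that satisfies \eqref{small} and agrees with our linear form on the Lie algebra of $U_AN'Y$. In particular $Xx^+\in x^0+A$ for $x\in W$. Conjugation by $\exp\Hom(W^0,E)\subset U_A$ preserves all these conditions, and it lets us arrange $Xx^+\in x^0+W^+$. Lemma \ref{linear}(b) now applies. It shows that $w$ is isotropic and non-zero.

Such vectors form one $\SO(W)(F)$-orbit. Fix one of them, and put $W_6=w^\perp/Fw$. Its stabiliser is $\SO(W_6)\ltimes N_w$. Unfolding \eqref{whit} and translating $\varphi$ and $\xi$, we get
\begin{equation}\label{stab}
\int_{[\SO(W_6)]}\int_{[N_w]}\cW_w(ny)\xi(ny)\,dn\,dy\ne0.
\end{equation}

Next expand $\cW_w=\sum_{x\in W_6}\cW_{w,x}$ along $[N_w]$. Repeat the previous argument with $N_w$ included in the unipotent group. Then $\mu w\equiv x$, so Lemma \ref{linear}(b) shows that $\cW_{w,x}=0$ unless $\pair{x,x}=\kappa$. These vectors form one $\SO(W_6)(F)$-orbit. Let $w_2$ be one of them, with orthogonal complement $W_5$.

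The expansion may be inserted in \eqref{stab}, by the Cauchy--Schwarz inequality on $[N_w]$ and the rapid decay of $\xi$. Unfolding and translating again gives
\begin{equation}\label{last}
\int_{[\SO(W_5)]}\cW_{w,w_2}(y)\int_{[N_w]}\xi(ny)\psi_{w_2}(n)\,dn\,dy\ne0.
\end{equation}

\emph{Step 4: the representation of $\SO(W_5)$.}
Let $\cA$ be the space of restrictions of $\cW_{w,w_2}$ to $\SO(W_5)(\A)$, as $\varphi$ runs over $\cE_8$. Apply Lemma \ref{mackey} with $T$ a maximal split torus of $\SO(W_5)$ over $F_v$. For $U$ take the product of $U_5U_AN'YN_w$ and a maximal unipotent subgroup of $\SO(W_5)$, with $\ell$ zero on the second factor.

After the conjugation of Step 3, the last assertion of Lemma \ref{linear}(b) shows that the two coordinates of $\nu$ are $a_1,a_2$, up to a signed permutation. As before, this permutation is constant on $\Lambda$. By Lemma \ref{mackey}(b), every unramified subquotient of $\cA$ is close to $\tau_v$. By Lemma \ref{cusp}, $\cA$ lies in the closed span of the cuspidal representations with transfer $\tau$. The inner integral in \eqref{last} is a bounded function of $y$, so it pairs non-trivially with one of them. This is $\sigma'$.
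\end{proof}

\section{Relation with the Wan--Zhang period}\label{relation}

\subsection{Extension to the similitude group}

\begin{prop}\label{extend}
In the situation of Theorem \ref{bessel}, there is a cuspidal representation $\wt\Sigma$ of $\PGSO(W)$ whose Satake parameters satisfy \eqref{satake}, such that $\cB$ is non-zero on $\wt\Sigma\otimes\sigma'$.
\end{prop}

\begin{proof}
The cusp forms on $\SO(W)$ are spanned by restrictions of cusp forms on $\GSO(W)$ \cite[Chapter 4]{HS}. So $\cB$ is non-zero on $\wt\Sigma\otimes\sigma'$ for some unitary cuspidal representation $\wt\Sigma$ of $\GSO(W)$ whose Satake family $c$ has standard image $c(\Pi)$. Twisting $\wt\Sigma$ by a character of the similitude does not change $\cB$.

We first transfer $c$ to the split group. Since $W$ has trivial discriminant, $\GSO(W)$ is an inner form of $\GSO_8$. A proper elliptic endoscopic group of $\GSO_8$ is the similitude group of a product of two smaller even orthogonal groups \cite{X1}. Consider a family that comes from such a group, or from a proper Levi subgroup. Its standard image is that of an isobaric sum with at least two terms, so it is not $c$, by \cite{JS}.

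The $c$-part of the stabilised trace formula \cite[\S\S3.2--3.3]{A} therefore reads
\[
I^{\GSO(W)}_{{\rm disc},c}(\phi)=S^{\GSO_8}_{{\rm disc},c}(\phi^*)=I^{\GSO_8}_{{\rm disc},c}(\phi^*),
\]
where $\phi^*$ is a transfer of $\phi$. The outer terms are traces on the discrete spectrum, and the first is not identically zero. So $c$ is the family of a discrete automorphic representation $\Sigma^*$ of $\GSO_8$.

We now use two results of Xu (\cite{X1} and \cite[Theorem 1.1]{X2}). First, the discrete representations of $\SO_8$ with a given generic parameter share a central character. Second, consider two discrete representations of $\GSO_8$ with the same central character that lie over this parameter. After a twist by one quadratic id\`ele class character of the similitude, they lie in the same global packet. In particular, they then agree at almost every place up to conjugation by $\mathrm O_8$.

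Apply this to $\Sigma^*$ and $\wt\Sigma_0$. The central character of $\Sigma^*$ is trivial on $\mu_2(\A)$, so it is a square, and a twist makes it trivial. After a further quadratic twist, $c$ agrees with $c(\wt\Sigma_0)$ up to interchanging $\rho_+$ and $\rho_-$ at some places. This gives \eqref{satake}.
\end{proof}

\subsection{Triality and the theta correspondence}\label{theta}
Let $W$ be isotropic of dimension $8$ and trivial discriminant. Each factor of its even Clifford algebra is isomorphic to $M_4(D)$, for a quaternion algebra $D$, and carries an orthogonal involution. So each factor defines a skew-Hermitian $D$-space $\sD$ of rank $4$. Triality \cite[\S42]{KMRT} gives an isomorphism
\begin{equation}\label{triality}
\PGSO(W)\cong\PGSO(\sD).
\end{equation}
The standard representation of the dual group of $\SO(\sD)$ corresponds to $\rho_+$ or $\rho_-$, according to the factor chosen.

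Over $\bar F$, triality takes the stabiliser of an isotropic line to the stabiliser of a Lagrangian. Hence $\sD=\sY\oplus\sY^*$ is hyperbolic, and $N_w$ becomes its Siegel unipotent radical. The generic character $\psi_{w_2}^{-1}$ corresponds to a non-degenerate Hermitian form on $\sY$. Comparing its stabilisers in the Levi factor identifies $\SO(W_5)$ with $\PGSp(\sY)$. Conversely, every $(D,\sY)$ arises in this way, since one factor of the Clifford algebra of a hyperbolic $\sD$ is split \cite[(8.31)]{KMRT}.

Let $\sX$ be a Hermitian $D$-space of rank $3$. We use the similitude theta correspondence between $\GSp(\sX)$ and $\GSO(\sD)$. At unramified places it is given by an embedding $\Spin_7(\C)\to\Spin_8(\C)$ \cite[\S3]{CG}. The standard representation attached to $\sD$ restricts to $1\oplus\std$. The other two representations of dimension $8$, one of which is $\rho_0$, restrict to the spin representation.

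Realise the Weil representation $\omega$ on $\mathcal S(\Hom_D(\sY,\sX)(\A))$. For a cusp form $\varphi'$ on $\PGSp(\sX)$, its lift is
\[
\theta_\phi(\varphi')(g)=\int_{[\Sym(\sX)]}\sum_{\iota\in\Hom_D(\sY,\sX)}(\omega(g,h_1h)\phi)(\iota)\,\varphi'(h_1h)\,dh_1,\qquad\lambda(h)=\lambda(g),
\]
extended to all $g$ by left invariance under $\GSO(\sD)(F)$.

\begin{lem}\label{pullback}
If $\sY$ does not embed isometrically in $\sX$, then $\cB(\theta_\phi(\varphi'),\varphi'')=0$. If $\iota_0$ is such an embedding, then
\[
\cB(\theta_\phi(\varphi'),\varphi'')=\int_{\Sym(\sY^\perp)(\A)\backslash\Sym(\sX)(\A)}\phi(h^{-1}\iota_0)\,\cP(R(h)\varphi',\varphi'')\,dh.
\]
\end{lem}

\begin{proof}
The integral over $[N_w]$ keeps only the isometric embeddings $\iota$. By Witt's theorem these form at most one $\Sym(\sX)(F)$-orbit, with stabiliser $\Sym(\sY^\perp)$.

Given $y\in\GSp(\sY)(\A)$ whose similitude is a reduced norm, choose $z$ with $(y,z)\in H(\A)$. Such $y$ represent all of $[\PGSp(\sY)]$. The element $(y,(y,z))$ acts linearly and unimodularly on $\Hom_D(\sY,\sX)$, and it fixes $\iota_0$. So the Fourier coefficient at $y$ equals
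\[
\int_{\Sym(\sY^\perp)(\A)\backslash\Sym(\sX)(\A)}\phi(h^{-1}\iota_0)\int_{[\Sym(\sY^\perp)]}\varphi'\bigl((y,z_1z)h\bigr)\,dz_1\,dh.
\]
Now integrate against $\varphi''(y)$. All integrals converge absolutely, because cusp forms are bounded and $\phi$ is integrable over the closed orbit of $\iota_0$.
\end{proof}

\subsection{From the central value to the period}\label{proofa}
Assume $L(\frac12,\Pi\times\tau)\ne0$. Take $\wt\Sigma$ and $\sigma'$ as in Proposition \ref{extend}, and fix $\varphi''\in\sigma'$ such that $\cB(\cdot,\varphi'')$ is non-zero on $\wt\Sigma$. By Remark \ref{copy} we may take $\wt\Sigma$ adapted to this functional. By \eqref{satake},
\[
L^S(s,\wt\Sigma,\rho_+)\,L^S(s,\wt\Sigma,\rho_-)=\zeta_F^S(s)\,L^S(s,\pi,\std)\,L^S(s,\Pi).
\]
The last two factors do not vanish at $s=1$, since $\pi$ is generic and $\Pi$ is cuspidal. By \eqref{triality}, the factors on the left are standard $L$-functions of quaternionic unitary groups, so they are meromorphic by the doubling method. Hence one of them has a pole at $s=1$. Choose $\sD$ accordingly.

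We use Yamana's theorem \cite[\S\S9--10]{Y} in the following case. If the standard $L$-function of a cuspidal representation of $\SO(\sD)$ has a pole at $s=1$, then its theta lift to $\Sym(\sX)$ is non-zero for some Hermitian space $\sX$ of rank $3$. A pole of the partial $L$-function suffices, because local factors have no zeros.

So $\wt\Sigma$ has a non-zero lift to some $\GSp(\sX)$. A non-zero lift to a lower member of the Witt tower would give a Satake eigenvalue $q$, contrary to temperedness. By the tower property, the lift is cuspidal. Let $\pi'$ be an irreducible summand of it.

By \eqref{satake} and the unramified correspondence, $\pi'$ has trivial central character, and $c(\pi')$ and $c(\pi)$ have the same images in the spin and standard representations. These two images determine a semisimple class in $\Spin_7(\C)$. So $\pi'$ is nearly equivalent to $\pi$. Also $\sigma'$ is nearly equivalent to $\sigma$, because both have transfer $\tau$.

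The lift of $\pi'$ back to $\PGSO(W)$ is cuspidal, by Lemma \ref{cusp} applied to its restriction to $\SO(W)$. By adjointness it is not orthogonal to $\wt\Sigma$. Since $\wt\Sigma$ is adapted, $\cB(\theta_\phi(\varphi'),\varphi'')\ne0$ for some $\phi$ and some $\varphi'\in\pi'$. By Lemma \ref{pullback}, $\sY$ embeds in $\sX$ and $\cP$ is non-zero on $\pi'\otimes\sigma'$. This proves Theorem \ref{main}(a).

\subsection{From the period to the central value}\label{proofb}
Suppose that $\cP(\varphi',\varphi'')\ne0$, with data as in Theorem \ref{main}, and attach $W$ to $(D,\sY)$ as in \S\ref{theta}. The orbit of $\iota_0$ is closed. At almost all places, its integral points form one orbit of the maximal compact subgroup. Take $\phi$ to be the characteristic function of a lattice at those places, and to be concentrated near $\iota_0$ at the others. Then Lemma \ref{pullback} gives $\cB(\theta_\phi(\varphi'),\varphi'')\neq0$.

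By Lemma \ref{cusp}, $\cB$ is therefore non-zero on $\Sigma\otimes\sigma'$ for a cuspidal representation $\Sigma$ of $\SO(W)$ with transfer $\Pi$. Jiang and Zhang \cite[Theorem 5.7]{JZ} proved that a non-zero Bessel period of cuspidal representations with generic parameters forces the central value of their tensor product $L$-function to be non-zero. This proves Theorem \ref{main}(b).

\end{document}
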